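\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\inter}{Int}
\DeclareMathOperator{\nc}{NC}
\newcommand{\kr}{\mathrm{Kr}}
\newcommand{\free}{\mathrm{free}}

\title[Shallow meandric systems by merging blocks]{Generating series for meandric systems with one shallow side, by merging blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of M.~Fukuda and I.~Nechita \cite{FN} which counts meandric systems with shallow top by their order, their number of loops, and their numbers of blocks on each side. The leftmost and rightmost points of such a system lie on the same loop exactly when the system is irreducible. Because of this, deleting the last point gives a closed recursion, and no formula for the number of loops is needed. The recursion also yields a cubic equation for the generating series and a product formula for all its coefficients, which extends the enumeration of shallow top meanders by I.~P.~Goulden, A.~Nica, and D.~Puder.
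\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A meandric system is a family of disjoint simple closed curves, called loops, which cross a horizontal line at $2n$ points in total; it is a meander if there is only one loop. Counting these systems by their number of loops is a long-standing problem, see \cite{LZ,DGG}. Each side of the line is encoded by a non-crossing partition of $n$ points, and this has brought the methods of free probability into the subject \cite{Nica,FN19}.

The problem becomes tractable for systems with \emph{shallow top}, in which the upper partition consists of intervals. Goulden, Nica, and Puder \cite{GNP} counted the meanders in this class through a bijection with trees. Fukuda and Nechita \cite[Theorem 5.1]{FN} then found the four-variable generating series of the whole class.\footnote{Statement numbers for \cite{FN} and \cite{GNP} refer to the arXiv versions.} Their proof, the only one we know of, passes to Kreweras complements and expresses irreducibility by a meet operation. It then establishes a formula for the number of loops of an irreducible system \cite[Lemma 3.12]{FN}. This formula is summed over the top partitions by a product identity, and over the bottom partitions by a moment-cumulant formula with a distinguished block.

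We prove the same theorem without these steps. When a point is added at the right of a system, the change in the number of loops depends on a single bit of information about the old system: whether its two ends lie on the same loop. For a shallow top, this happens exactly when the system is irreducible. The series of all systems and the series of irreducible ones are therefore all that the recursion requires. The Kreweras complement and the free transform appear below only in order to match the notation of \cite{FN}. The other two generating series of that paper follow in a few lines each; its matrix models are a separate topic which we do not treat.

Our tools are classical. The effect of merging two blocks is the cut-and-join rule for multiplying a permutation by a transposition. It was applied to meandric systems by Savitt \cite[Section 5]{Savitt} and by Hall \cite[Section 3]{Hall}, who also argues by detaching the last point. Recursive constructions of semi-meanders go back at least to \cite{DGG}, and the factorization into irreducible systems is the one used in \cite{FN}. Our contribution is the recursion in the proof of Theorem \ref{thm:ST}, together with the product formula of Corollary \ref{cor:product}.

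Section \ref{sec:comb} fixes notation and proves the merging rule, and Section \ref{sec:series} defines the generating series. Thin systems serve as a first example in Section \ref{sec:thin}. The main theorem is proved in Section \ref{sec:ST}, and semi-meandric systems are counted in Section \ref{sec:semi}. These last three sections are independent of each other.

\section{Combinatorics of blocks and loops}\label{sec:comb}

\subsection{Partitions and meandric systems}

A partition of $[n]=\{1,\dots,n\}$ is \emph{non-crossing} if there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another. We write $\nc(n)$ for the set of these partitions, and $\inter(n)\subseteq\nc(n)$ for the set of partitions into intervals. A partition is identified with the permutation which cycles through each block in increasing order. For a permutation $\sigma$ of $[n]$ with $\#(\sigma)$ cycles, we put $\|\sigma\|=n-\#(\sigma)$.

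A \emph{(meandric) system} of order $n\geq1$ is a pair $S=(\alpha,\beta)\in\nc(n)^2$. The blocks of $\alpha$ are its \emph{top} blocks and those of $\beta$ its \emph{bottom} blocks. To draw $S$, place points $1_-,1_+,\dots,n_-,n_+$ on a line, in this order, and for each $i$ draw two directed arches:
\[
i_+\to\beta(i)_-\quad\text{below the line},\qquad \alpha(i)_-\to i_+\quad\text{above the line}.
\]
Every point has one incoming and one outgoing arch, so the arches form directed cycles, the \emph{loops} of $S$. Two steps lead from $i_+$ to $(\alpha^{-1}\beta(i))_+$, hence there are $\#(\alpha^{-1}\beta)$ loops. The \emph{weight} of $S$ is
\[
w(S)=X^n\,Y^{\|\alpha^{-1}\beta\|}A^{\|\alpha\|}B^{\|\beta\|}.
\]
Thus the exponent of $Y$ is $n$ minus the number of loops. The only system of order $1$ is a circle; we denote it by $\circ$, and its weight is $X$.

We call $1_-$ and $n_+$ the left and right \emph{ends} of $S$. On each side, the \emph{first} block is the one containing $1$ and the \emph{last} block is the one containing $n$. The \emph{outer arch} of a block $C$ is the arch on its side between $(\min C)_-$ and $(\max C)_+$. In particular, the outer arch of a first block lies on the loop through the left end, and the outer arch of a last block lies on the loop through the right end.

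\subsection{Merging two blocks}

The following rule, illustrated in Figure \ref{fig:merge}, accounts for every change of weight in this paper.

\begin{lemma}[Merging rule]\label{lem:merge}
Let $C,D$ be top blocks with $\max C<\min D$, and replace them by $C\cup D$, assuming that no crossing is created.
\begin{enumerate}
\item If the outer arches of $C$ and $D$ lie on different loops, these two loops fuse into one, and the weight is multiplied by $AY$.
\item If they lie on the same loop, this loop splits in two, and the weight is multiplied by $A/Y$.
\end{enumerate}
The other loops do not change. The same holds for bottom blocks, with $B$ in place of $A$.
\end{lemma}

\begin{proof}
The permutation changes only by exchanging the images of $\max C$ and $\max D$. So the two outer arches, say $x\to y$ and $x'\to y'$, are replaced by $x\to y'$ and $x'\to y$. In the first case, removing the old arches leaves paths from $y$ to $x$ and from $y'$ to $x'$, which the new arches join into one loop. In the second case the paths run from $y$ to $x'$ and from $y'$ to $x$, and the new arches close them separately. In both cases there is one block fewer.
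\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.65]
\foreach \s in {0,7,14} {\draw[gray] (\s-0.5,0)--(\s+3.5,0);}
\draw[thick,blue] (0,0) arc (180:0:0.5) (2,0) arc (180:0:0.5);
\draw[thick,red] (0,0) arc (180:360:0.5) (2,0) arc (180:360:0.5);
\draw[->] (4.2,0)--(5.8,0) node[midway,above] {$BY$};
\draw[thick,blue] (7,0) arc (180:0:0.5) (9,0) arc (180:0:0.5);
\draw[thick,red] (7,0) arc (180:360:1.5) (8,0) arc (180:360:0.5);
\draw[->] (11.2,0)--(12.8,0) node[midway,above] {$A/Y$};
\draw[thick,blue] (14,0) arc (180:0:1.5) (15,0) arc (180:0:0.5);
\draw[thick,red] (14,0) arc (180:360:1.5) (15,0) arc (180:360:0.5);
\end{tikzpicture}
\caption{A bottom merge fusing two loops, then a top merge splitting one.}
\label{fig:merge}
\end{figure}

\section{Generating series and transformations}\label{sec:series}

All series are formal power series in $X$ with coefficients in $\mathbb Q[A,B,Y^{\pm1}]$.

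\subsection{Irreducible systems}

Placing a system $T$ to the right of a system $S$ gives a system $S\oplus T$ of weight $w(S)w(T)$. A \emph{cut} of a system of order $n$ is an integer $p\in[n-1]$ such that $[p]$ is both a union of top blocks and a union of bottom blocks. Equivalently, the system has the form $S\oplus T$ with $S$ of order $p$. A system without cuts is \emph{irreducible}.

\begin{definition}\label{def:MK}
A system $(\alpha,\beta)$ has \emph{shallow top} if $\alpha\in\inter(n)$, and is \emph{thin} if $\alpha,\beta\in\inter(n)$. For either class, $M$ denotes the sum of the weights of all its systems, and $K$ the sum of the weights of its irreducible systems.
\end{definition}

Separating a reducible system at its smallest cut gives
\begin{equation}\label{eq:MK}
M=K+KM,\qquad\text{that is,}\qquad M=\frac{K}{1-K}.
\end{equation}
In the language of non-commutative probability, $K$ is the boolean cumulant series of $M$.

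\begin{remark}
In \cite[Definition 3.7]{FN}, the series $K$ is written with the Kreweras complements $\sigma=\alpha^\kr=\alpha^{-1}\gamma$ and $\tau=\beta^\kr=\beta^{-1}\gamma$, where $\gamma=(1,2,\dots,n)$. It is the same series. The exponents used there are $\|\sigma^{-1}\tau\|$, $\|\sigma^{-1}\gamma\|$, $\|\tau^{-1}\gamma\|$, and these three permutations are conjugate to $(\alpha^{-1}\beta)^{-1}$, $\alpha$, $\beta$. The condition imposed there is that the partition into singletons is the only $\rho^\kr$, with $\rho\in\inter(n)$, which refines both $\sigma$ and $\tau$. Complementation is an anti-automorphism of the refinement order on $\nc(n)$ \cite[Lecture 9]{NS}. So the condition says that $\{[n]\}$ is the only interval partition refined by both $\alpha$ and $\beta$, which means that there is no cut.
\end{remark}

\subsection{The free transform}

The \emph{free transform} of $g(X)=\sum_{n\geq1}g_nX^n$ is
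\[
\hat g(X)=\mathcal F_{\free}(g)(X)=\sum_{n\geq1}X^n\sum_{\pi\in\nc(n)}\ \prod_{C\in\pi}g_{|C|}.
\]
We need only its standard functional equation, see \cite[Lecture 10]{NS}.

\begin{lemma}\label{lem:free}
The series $V=X(1+\hat g(X))$ is the only series without constant term such that $V=X(1+g(V))$.
\end{lemma}

\begin{proof}
A non-crossing partition whose first block has $s$ elements is obtained by inserting an arbitrary, possibly empty, non-crossing partition after each of them. Hence $\hat g=\sum_{s\geq1}g_sX^s(1+\hat g)^s=g(V)$. The equation determines each coefficient of $V$ from the earlier ones, so the solution is unique.
\end{proof}

\section{Thin meandric systems}\label{sec:thin}

When both sides are shallow, adding a point has the same effect on every system.

\begin{theorem}[{\cite[Theorem 4.1]{FN}}]
For thin systems,
\[
M=\frac{X}{1-X(1+AB+(A+B)Y)},\qquad K=\frac{X}{1-X(AB+(A+B)Y)}.
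\]
\end{theorem}

\begin{proof}
A thin system of order $n+1\geq2$ arises uniquely from some $S\oplus\circ$, with $S$ thin of order $n$, by deciding on each side whether to merge $\{n+1\}$ with the last block of $S$. A single merge fuses the circle with the loop through $n_+$, and a second merge splits the fused loop. By Lemma \ref{lem:merge}, the four choices give the factors $1$, $AY$, $BY$ and $BY\cdot A/Y$. Thus $M=X+X(1+AY+BY+AB)M$, and $K=M/(1+M)$ by \eqref{eq:MK}.
\end{proof}

\section{Shallow top meandric systems}\label{sec:ST}

We come to the main theorem. Throughout this section, all systems have shallow top.

\begin{theorem}[{\cite[Theorem 5.1]{FN}}]\label{thm:ST}
Let
\[
g(X)=\sum_{n\geq1}BY\left[(1+AY)^n+(AY)^n(Y^{-2}-1)\right]X^n,
\qquad
h(X)=\sum_{n\geq1}(AY)^{n-1}X^n,
\]
and $\hat g=\mathcal F_{\free}(g)$. For systems with shallow top,
\[
K=h\bigl(X(1+\hat g(X))\bigr)
\qquad\text{and}\qquad
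M=\sum_{n\geq1}X^n\sum_{\substack{\alpha\in\inter(n)\\ \beta\in\nc(n)}}Y^{\|\alpha^{-1}\beta\|}A^{\|\alpha\|}B^{\|\beta\|}=\frac{K}{1-K}.
\]
\end{theorem}

\begin{proof}
The second identity is \eqref{eq:MK}. Call a system of order $n$ \emph{spanned} if $1$ and $n$ lie in the same bottom block, and let $W$ be the sum of the weights of the spanned systems. A spanned system is irreducible, and a bottom arch joins its two ends.

\medskip\noindent
\emph{Step 1: irreducible systems.} For $S$ spanned and $T$ arbitrary, let $S*T$ be obtained from $S\oplus T$ by merging the last top block of $S$ with the first top block of $T$. The systems $S*T$ are exactly the systems which are not spanned, each obtained once. Indeed, the order of $S$ must be the largest element $p<n$ of the first bottom block. The set $[p]$ is a union of bottom blocks because $\beta$ is non-crossing. We shall use this decomposition when $p$ and $p+1$ share a top block; to be precise, the systems $S*T$ are the non-spanned systems with this property, while the remaining non-spanned systems have the cut $p$ and equal $S\oplus T$. Since top blocks are intervals, splitting the block between $p$ and $p+1$ recovers $S\oplus T$ from $S*T$.

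The cuts of $S*T$ are those of $T$, shifted by $p$. Hence every irreducible system is either spanned or uniquely of the form $S*T$, with $S$ spanned and $T$ irreducible, and all these systems are irreducible. By Lemma \ref{lem:merge}, the merge fuses the loop through the right end of $S$ with the loop through the left end of $T$, so
\begin{equation}\label{eq:KW}
K=W+AY\,WK.
\end{equation}
The first of these two loops contains both ends of $S$. If the second contains both ends of $T$, then the fused loop contains both ends of $S*T$. By induction on the order, the ends of an irreducible system lie on one loop. As no arch passes over a cut, we conclude:
\begin{equation}\label{eq:ends}
\textit{the ends of a system lie on the same loop if and only if it is irreducible.}
\end{equation}

\medskip\noindent
\emph{Step 2: spanned systems.} Deleting $n+1$ from a spanned system of order $n+1\geq2$ leaves a system $S$ of order $n$. Every $S$ arises in exactly two ways. Starting from $S\oplus\circ$, we must merge $\{n+1\}$ with the first bottom block of $S$, and then we may or may not merge $\{n+1\}$ with the last top block of $S$. The bottom merge is always allowed, since a crossing $a<b<c<n+1$ would give a crossing $1<a<b<c$ in $S$.

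The bottom merge fuses the circle with the loop through the left end of $S$, and gives the factor $BY$. The outer arches in the top merge pass through $n_+$ and $(n+1)_+$, so they now lie on the same loop exactly when the two ends of $S$ did. By \eqref{eq:ends}, the top merge gives the factor $A/Y$ if $S$ is irreducible, and $AY$ otherwise. Adding the system $\circ$, we obtain
\begin{equation}\label{eq:W}
W=X+XBY\Bigl[M+\frac AY\,K+AY(M-K)\Bigr].
\end{equation}

\medskip\noindent
\emph{Step 3: conclusion.} Equations \eqref{eq:KW} and \eqref{eq:MK} give
\[
K=\frac{W}{1-AYW}=h(W),\qquad M=\frac{W}{1-(1+AY)W}.
\]
Summing the two geometric series in $g$, we get $g(W)=BY\left[(1+AY)M+(Y^{-2}-1)AYK\right]$. So \eqref{eq:W} reads $W=X(1+g(W))$, and $W=X(1+\hat g(X))$ by Lemma \ref{lem:free}.
\end{proof}

In \cite{FN} the series is left in the implicit form above. Since $g$ is rational, $M$ is algebraic, and our three equations put it in a form suited to Lagrange inversion.

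\begin{corollary}\label{cor:product}
The series $M$ satisfies the cubic equation
\[
M(1+M)=X(1+M+AYM)\bigl(1+M+ABM+BYM(1+M+AYM)\bigr).
\]
For $0\leq a,b\leq n-1$, the number of pairs $(\alpha,\beta)\in\inter(n)\times\nc(n)$ with $\|\alpha\|=a$, $\|\beta\|=b$ and $\|\alpha^{-1}\beta\|=r$ is
\begin{equation}\label{eq:product}
\frac1n\binom nb\binom bp\binom{n+b-p}{a-p}\binom{n-a}{b-p+1}
\end{equation}
if $r=a+b-2p$ for an integer $0\leq p\leq\min(a,b)$, and is zero otherwise.
\end{corollary}

\begin{proof}
By \eqref{eq:MK} and \eqref{eq:KW}, $M=(1+M)(1+AYK)W$. Substituting \eqref{eq:W}, with $M-K=KM$, gives $M=X\phi(M)$, where
\[
\phi(u)=(1+u)(1+AYk)\bigl(1+ABk+BYu(1+AYk)\bigr),\qquad k=\frac u{1+u}.
\]
Multiplying by $1+M$ gives the cubic. Since $\phi(0)=1$, the Lagrange inversion formula \cite[Theorem 5.4.2]{Stanley} states that $[X^n]M=\frac1n[u^{n-1}]\phi(u)^n$. By the binomial theorem,
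\begin{align*}
\phi(u)^n&=(1+u)^n\sum_{b,p}\binom nb\binom bp(ABk)^p(BYu)^{b-p}(1+AYk)^{n+b-p}\\
&=\sum_{a,b,p}\binom nb\binom bp\binom{n+b-p}{a-p}A^aB^bY^{a+b-2p}\,u^{a+b-p}(1+u)^{n-a},
\end{align*}
where $0\leq p\leq\min(a,b)$. For $a\leq n-1$, the coefficient of $u^{n-1}$ in $u^{a+b-p}(1+u)^{n-a}$ is $\binom{n-a}{b-p+1}$.
\end{proof}

Meanders correspond to $a+b-2p=n-1$. The last factor of \eqref{eq:product} vanishes unless $a+b-p\leq n-1$, which then forces $p=0$. For $m$ top blocks we have $a=n-m$ and $b=m-1$, so the number of shallow top meanders of order $n$ with $m$ top blocks is
\[
\frac1n\binom n{m-1}\binom{n+m-1}{n-m}.
\]
This recovers \cite[Theorem 1.1]{GNP}.

\section{Semi-meandric systems with shallow top}\label{sec:semi}

A system of order $n$ is \emph{semi-meandric} if its bottom partition is the rainbow, whose blocks are the sets $\{i,n+1-i\}$. Here we set $B=1$, and we add a point at both ends at once.

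\begin{theorem}[{\cite[Theorem 6.1]{FN}}]
The sum of the weights of the semi-meandric systems with shallow top is
\[
\frac{X+X^2(Y+A)}{1-X^2Y(1+2AY+A^2)}.
\]
\end{theorem}

\begin{proof}
Orders $1$ and $2$ contribute $X$ and $X^2(Y+A)$, see Figure \ref{fig:merge}. A system of order $n+2\geq3$ in this class arises uniquely from some $\circ\oplus S\oplus\circ$, with $S$ of order $n$ in the class, as follows. We merge the bottom blocks of the two circles, which fuses them and gives the factor $Y$. We then decide, for each circle, whether to merge its top block with the adjacent top block.

A single top merge fuses the new loop with the loop through the corresponding end of $S$, and gives $AY$. Since a bottom arch joins the two ends of $S$, a second top merge splits the fused loop, and gives $A/Y$. Passing from order $n$ to order $n+2$ therefore multiplies the total weight by $X^2Y(1+2AY+A^2)$.
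\end{proof}

\medskip\noindent
\textbf{Correction to Step 1 of the proof of Theorem \ref{thm:ST}.} The second sentence of that step is too strong as worded. It should read: ``The systems $S\oplus T$ and $S*T$, with $S$ spanned, are together exactly the systems which are not spanned, each obtained once.'' This is the statement that the rest of the paragraph proves, and the only one used afterwards.

\end{document}
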